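# Adaptive nonparametric estimation in heteroscedastic regression with arbitrary scales

Claude

*Autonomous unpublished manuscript*

## The minimax rate for every symmetric unimodal noise

**Abstract.** We determine the minimax quadratic risk over Hölder classes for every symmetric unimodal error law, and hence for every distribution of the scale coefficients. The bounds are non-asymptotic. For smoothness $\beta\ne1$ they match up to constant factors, in the risk and in the sample size, that do not depend on the law. The rate can be slower by a power of $n$ than the classical Hellinger bound, and it has discontinuous phase transitions. For Gaussian errors with unknown scales, one procedure attains it without knowing the scales or the smoothness, provided the rate is faster than a certain power of $1/\ln n$.

*AMS Subject Classification:* primary 62G08; secondary 62C20, 62G20.

*Key words:* adaptive estimation, heteroscedastic regression, minimax rate, oracle inequality, scale mixtures.

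## 1 Introduction

Consider the regression model
$$y_j=S(x_j)+\sigma_j\xi_j,\qquad x_j=j/n,\quad 1\le j\le n, \tag{1.1}$$
where $S$ is to be estimated and the scales $\sigma_j$ are not observed.

For regular scales the exact asymptotics of the minimax risk is known. Efromovich, Pinsker, 1996, and Galtchouk, Pergamenshchikov, 2008, carried the results of Pinsker, 1980, and Nussbaum, 1985, over to (1.1). In the paper of 2008 the scales may depend on $S$, but they are bounded away from zero and enter the risk only through their mean square. Data of very unequal quality fall outside this theory. A few large scales can dominate the mean square, while a few small ones carry most of the information.

Arbitrary scales have been studied in parametric models. For a common mean we refer to Chierichetti et al., 2014, Liang, Yuan, 2020, Compton, Valiant, 2024, and Han, Shetty, Shkrob, 2026. Compton, Schramm, 2026, treat linear regression. They show that, for mixtures of a few symmetric log-concave laws, the Hellinger modulus gives the optimal error up to logarithms.

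In nonparametric regression, rates are known for particular types of errors; see Zhao, Yang, 2023, for regular errors and Jirak, Meister, Reiß, 2014, for one-sided ones. The classical lower bound for smoothness $\beta$ solves $n\delta^{1/\beta}H^2(\delta)\asymp1$, where $H(\delta)$ is the Hellinger distance between the error law and its translate by $\delta$.

We show that this is not the general answer, and we find the general answer. For a symmetric unimodal error $e$ put
$$\pi_k(\delta)=\mathbf P\big(k\delta\le|e|<(k+1)\delta\big),\qquad J(\delta)=\sum_{k\ge0}\Big(\sqrt{\pi_k(\delta)}-\sqrt{\pi_{k+1}(\delta)}\Big)^2 .$$
With $\mathbb D=\{1,\frac12,\frac14,\dots\}$, define
$$\rho(n)=\min\{\delta\in\mathbb D:\ n\,\delta^{1/\beta}J(\delta)\ge1\},$$
and set $\rho(n)=1$ if there is no such $\delta$. For $\beta\ne1$, every $n$ and every such error law, we prove
$$C^{-1}\rho^2(Cn)\ \le\ \inf_{\hat S}\sup_S\mathbf E\|\hat S-S\|^2\ \le\ C\rho^2(n/C). \tag{1.2}$$

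The quantity $J$ is a discrete relative of the smoothed Fisher information of Gupta et al., 2022. The equation $n\delta^{1/\beta}J(\delta)\asymp 1$ may have several solutions, and (1.2) says that the smallest one gives the rate.

The main difficulty is the lower bound. One has to prove that many very accurate observations can be impossible to find among the others. The closest earlier work is Arias-Castro, Donoho, Huo, 2006. They obtained the exponent $1/(1+\beta)$ for detecting a curve of smoothness $1<\beta\le2$ in uniform clutter, and left estimation open.

We hide the accurate observations with a prior that is random at all resolutions. For $\beta>1$ the second moment method is defeated by rare clusters of such observations. We therefore combine size biasing (Lyons, Pemantle, Peres, 1995), fractional moments (as in Derrida et al., 2009) and local nondeterminism (Berman, 1973). The estimator extends the balance tests of Compton, Valiant, 2024, to curves, and its last step follows Goldenshluger, Lepski, 2011.

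Section 2 describes the procedure, Section 3 gives the conditions and Section 4 the results. The upper bounds are proved in Section 5. Section 6 bounds a likelihood ratio, Section 7 studies the prior, and Section 8 derives the lower bound. Technical results are in the Appendix.

## 2 Adaptive procedure

Fix an integer $b\ge2$, an upper bound for the smoothness. We write $\|\cdot\|$ for the norm of $\mathcal L_2[0,1]$ and $|\cdot|_*$ for the uniform norm. The constants $\Lambda,C_0,C_1\ge1$ depend only on $b$. They are fixed in Lemma A.1 and Section 5.

A *weight* is a sequence $w=(w_k)_{k\ge3}$ in $[0,1/2]$. Given $\delta$, it defines an odd function $\psi$ by
$$\psi=w_3\ \text{ on }(0,4\delta),\qquad \psi=w_k\ \text{ on }[k\delta,(k+1)\delta),\quad k\ge4 .$$

The procedure uses a finite set $\mathcal W$ of weights. Our standard choice $\mathcal W_n$ is as follows. Let $q=\lceil\log_2n\rceil$. The weights in $\mathcal W_n$ take values in $\{0,2^{-1},\dots,2^{-q}\}$, vanish for $k\ge2^{q+1}$, and are constant on the *blocks* $\{3\}$ and $\{2^i,\dots,2^{i+1}-1\}$, $i\ge2$. Thus $\ln|\mathcal W_n|\le q^2$.

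A pair $(N,\delta)$ is *admissible* if $N$ is a power of two, $\delta\in\mathbb D$, and
$$N_0:=\max\big(16b^2,(\ln|\mathcal W|)^{2b+1}\big)\le N\le n,\qquad \delta\ge N^{-b}.$$
The *cells* are the intervals $I_k=(k/N,(k+1)/N]$, $0\le k<N$.

Take an integer sequence $(z_i)_{0\le i\le N+b-2}$ with $|z_i|\le2\Lambda/\delta$ whose $b$th differences are bounded by $2^b$. On $I_k$, let $g$ be the polynomial of degree less than $b$ that equals $\delta z_i/\Lambda$ at $i/N$ for $k\le i<k+b$. The functions $g$ so obtained form the finite set $\mathcal G(N,\delta)$.

For $g\in\mathcal G(N,\delta)$, $w\in\mathcal W$ and a nonempty set of cells $E=\{k_1<\dots<k_r\}$, put
$$T_k^\pm=\sum_{x_j\in I_k}\ln\Big(1+\psi\big(2\delta\pm(y_j-g(x_j))\big)\Big),$$
$$\operatorname{pen}(E)=\ln|\mathcal W|+C_0\ln(2N)+C_0\sum_{i=2}^r\ln\big(2(k_i-k_{i-1})\big).$$
Large values of $T_k^+$ and $T_k^-$ indicate that $S>g-2\delta$ and $S<g+2\delta$, respectively.

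The triple $(g,N,\delta)$ is *accepted* if, for some $w\in\mathcal W$,
$$\sum_{k\in E}T_k^\pm\ge4C_0|E|-\operatorname{pen}(E)\quad\text{for all $E$ and both signs}. \tag{2.1}$$
Among the accepted triples choose one that minimizes
$$C_1\delta+\max\big\{(\|g-g'\|-C_1\delta')_+:\ (g',N',\delta')\text{ accepted},\ N'\ge N\big\}. \tag{2.2}$$
The estimator $\hat S_*$ is its first component. If no triple is accepted, $\hat S_*=0$.

## 3 Conditions

Let $\omega(S,h)$ be the supremum of the absolute $b$th differences of $S$ with step at most $h$. For $0<\beta<b$ we consider the Hölder–Zygmund ball
$$\mathcal H^\beta=\{S\in \mathbf C(\mathbb R):\ |S|_*\le1,\ \ \omega(S,h)\le h^\beta\ \text{ for all }h>0\}.$$

A law is *symmetric unimodal* if it consists of a possible atom at zero and an even density that is nonincreasing on $(0,\infty)$. For such a law $\pi_k(\delta)$ is nonincreasing in $k$, and $J(\delta)\le\pi_0(\delta)\le1$.

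We use three conditions on the errors $e_j=\sigma_j\xi_j$.

**H₁)** *The errors are independent and have symmetric unimodal laws $P_j$, which may depend on $S$.*

**H₂)** *The errors are i.i.d. with a symmetric unimodal law $P$.*

**H₃)** *The $\xi_j$ are i.i.d. $\mathcal N(0,1)$ and independent of the scales. The scales are either i.i.d. or a uniformly random rearrangement of $n$ fixed nonnegative numbers. Here $P$ denotes the law of $e_1$.*

Condition H₂ holds for i.i.d. scales with any distribution, if the $\xi_j$ are i.i.d., symmetric unimodal and independent of the scales. No moments are required, scales may vanish, and all laws may depend on $n$. The functions $J$ and $\rho$ always refer to $P$.

## 4 Main results

Let $\mathcal R_n(\hat S,S)=\mathbf E\|\hat S-S\|^2$. Unless stated otherwise, the constants $c,C>0$ depend only on $b$ and $\beta$.

For a symmetric unimodal law $P$ and $\pi_k=\pi_k(\delta)$, set
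$$A_3^+=\pi_0+\frac{\pi_1+\pi_2}2,\qquad A_3^-=\frac{\pi_1+\dots+\pi_4}2,\qquad A_k^\pm=\frac{\pi_{k\mp1}}2\quad(k\ge4),$$
$$\Gamma(P,\delta,w)=\sum_{k\ge3}\big(w_k(A_k^+-A_k^-)-3w_k^2A_k^+\big).$$
Note that $\Gamma$ is linear in $P$.

We begin with an oracle inequality. It allows the scales to vary along the design and to depend on $S$.

**Theorem 4.1.** *Assume H₁, and let $S$ be continuous with $|S|_*\le1$. Let $(N,\delta)$ be admissible and $\omega(S,1/N)\le\delta/\Lambda$. Suppose that for some $w\in\mathcal W$*
$$\sum_{x_j\in I_k}\Gamma(P_j,\delta,w)\ge4C_0,\qquad0\le k<N. \tag{4.1}$$
*Then $\mathcal R_n(\hat S_*,S)\le C\delta^2$, where $C$ depends only on $b$.*

**Theorem 4.2.** *(i) Under H₂,*
$$\inf_{\hat S}\sup_{S\in\mathcal H^\beta}\mathcal R_n(\hat S,S)\le C\rho^2(n/C).$$

*(ii) Assume H₃ and $n\ge4$, and take $\mathcal W=\mathcal W_n$, so that $\hat S_*$ depends only on $n$ and $b$. Then $\sup_{\mathcal H^\beta}\mathcal R_n(\hat S_*,S)\le C\delta^2$ for every $\delta\in\mathbb D$ such that*
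$$nJ(\delta)\ge C\max\big(\delta^{-1/\beta},(\ln n)^{4b+2}\big).$$
*In particular, $\hat S_*$ attains the bound in (i) whenever*
$$\rho(n/C)\le(\ln n)^{-\beta(4b+2)}. \tag{4.2}$$

**Theorem 4.3.** *Assume H₂ and $\beta\ne1$. Then, for every $n$,*
$$\inf_{\hat S}\sup_{S\in\mathcal H^\beta}\mathcal R_n(\hat S,S)\ge C^{-1}\rho^2(Cn),$$
*where the estimators may depend on $P$. For $\beta=1$ the same holds with $\rho(Cn\ln2n)$ in place of $\rho(Cn)$.*

*These bounds also hold under H₃ when the scales are a rearrangement of known numbers in $\{0\}\cup[n^{-R},n^R]$, provided that (4.2) holds and $n\ge n_0(R,b)$.*

For Gaussian errors, $J$ can be expressed through the scales.

**Proposition 4.4.** *Under H₃, with absolute constants,*
$$J(\delta)\asymp\sum_{i\ge0}4^{-i}\,\frac{\mathbf P(\sigma_1\le2^i\delta)^2}{\mathbf E\min(1,\,2^i\delta/\sigma_1)}. \tag{4.3}$$

**Remark 4.1.** Merging bins does not increase the Hellinger distance, so $J(2\delta)\le4J(\delta)$. Hence (1.2) says that, for $\beta\ne1$ and small $\varepsilon$, the sample size needed for risk $\varepsilon^2$ is of the exact order
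$$\min_{\delta\in\mathbb D,\ \delta\le\varepsilon}\ \frac1{\delta^{1/\beta}J(\delta)} .$$

**Remark 4.2.** Assume H₃ and $\beta\ne1$, and let $\mathbf P(\sigma_1\le r)\asymp r^\kappa$ for $r\le1$. By (4.3), $J(\delta)\asymp\delta^p$, where
$$p=\kappa\ \ (\kappa<1),\qquad p=2\kappa-1\ \ (1<\kappa<3/2),\qquad p=2\ \ (\kappa>3/2).$$
The minimax risk is of order $n^{-2\beta/(p\beta+1)}$. Thus the usual rate can fail even for bounded scales with a fixed distribution.

**Remark 4.3.** Assume H₃, and let a fraction $a\le1/2$ of the scales equal $0$ and the others equal $1$. Then $J(\delta)\asymp\delta^2+a^2/(a+\delta)$ for $\delta\le1$.

For $\beta>1$ the minimax risk is of order
$$(na)^{-2\beta}\ \text{ if }\ na\ge Cn^{1/(\beta+1)},\qquad\quad n^{-2\beta/(2\beta+1)}\ \text{ if }\ na\le cn^{1/(\beta+1)}.$$
Above the threshold, the exact observations are as useful as if they were labelled. Below it, they do not improve the rate at all. The risk jumps by a power of $n$ while $a$ changes by a constant factor.

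For $\beta<1$ the transition is continuous, and the square root of the risk is of order
$$\min\Big\{n^{-\beta/(2\beta+1)},\ \max\big((na)^{-\beta},\,(na^2)^{-\beta/(1-\beta)}\big)\Big\}.$$

In both cases the classical Hellinger bound is $\min(n^{-\beta/(2\beta+1)},(na)^{-\beta})$. It is too small by a power of $n$ when $na=n^x$ with $1/(2\beta+1)<x<1/(\beta+1)$.

**Remark 4.4.** At $\beta=1$ our bounds differ by a factor $\ln n$ in the sample size, and we have not found the exact order there. We make no claim about exact constants or about the computing time of $\hat S_*$.

## 5 Upper bound

**Lemma 5.1.** *Let $e$ have a symmetric unimodal law $P$. Then*
$$\mathbf E\,\psi(e+t)\le0\quad(t\le0),\qquad \mathbf E\,\frac1{1+\psi(e+t)}\le1-\Gamma(P,\delta,w)\quad(\delta\le t\le3\delta).$$
*Moreover, $\Gamma(P,\delta,w)\ge J(\delta)/24$ for some weight $w$.*

**Proof.** If $t\le0$, then $e+t$ gives each subset of $(0,\infty)$ no more mass than its reflection. This proves the first claim.

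Let $\delta\le t\le3\delta$. The interval on which $\psi$ is defined to be $w_k$ has probability at least $A_k^+$ for $e+t$, and its reflection has probability at most $A_k^-$. For $k\ge4$ this is monotonicity of the density. For $k=3$ one also uses concavity of $x\mapsto\mathbf P(|e|<x)$. Since $A_k^-\le A_k^+$ and $w_k\le1/2$,
$$1-\mathbf E\frac1{1+\psi(e+t)}\ge\sum_k\Big(\frac{A_k^+w_k}{1+w_k}-\frac{A_k^-w_k}{1-w_k}\Big)\ge\Gamma(P,\delta,w).$$

Finally, take $w_k=(A_k^+-A_k^-)/(6A_k^+)$, with $0/0=0$. We have $A_3^+-A_3^-\ge\pi_0-\pi_3$ and $A_3^+\le2\pi_0$. Therefore
$$12\,\Gamma=\sum_k\frac{(A_k^+-A_k^-)^2}{A_k^+}\ge\frac{(\pi_0-\pi_3)^2}{2\pi_0}+\sum_{k\ge3}\frac{(\pi_k-\pi_{k+1})^2}{2\pi_k}\ge\frac{J(\delta)}2.\qquad\square$$

**Proof of Theorem 4.1.** Denote the pair in the statement by $(N_*,\delta_*)$. By Lemma A.1 there is $g_*\in\mathcal G(N_*,\delta_*)$ within $\delta_*$ of $S$ on $(0,1]$.

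*Step 1. A good event.* Let $K(E)$ be the number of restrictions of functions in $\mathcal G(N,\delta)$ to the cells of $E$. By Lemma A.1(iii), we can fix $C_0$ so large that
$$|\mathcal W|\sum_EK(E)\,e^{-\operatorname{pen}(E)}\le N^{-2b-1}. \tag{5.1}$$
To see this, sum over the first cell of $E$ and then over the successive gaps.

If $\pm(g-S)\ge2\delta$ on the cells of $E$, Lemma 5.1 gives
$$\mathbf E\exp\Big(\sum_{k\in E}T_k^\pm\Big)\le1. \tag{5.2}$$
For $g_*$ and the weight in (4.1), the same lemma gives
$$\mathbf E\exp\Big(-\sum_{k\in E}T_k^\pm\Big)\le e^{-4C_0|E|}. \tag{5.3}$$

Apply the exponential Chebyshev inequality and (5.1), and sum over the admissible pairs with $N\ge N_*$. Outside an event of probability at most $CN_*^{-2b}\le C\delta_*^2$, the following two statements hold.

- The triple $(g_*,N_*,\delta_*)$ is accepted.
- For all admissible $(N,\delta)$ with $N\ge N_*$, and all $g$, $w$, $E$, we have $\sum_{k\in E}T_k^\pm\le\operatorname{pen}(E)$ whenever $\pm(g-S)\ge2\delta$ on the cells of $E$.

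The loss is bounded by a constant, so it suffices to work on this event.

*Step 2. Accepted curves with $N\ge N_*$ are accurate.* Let $(g,N,\delta)$ be accepted and $N\ge N_*$. Put $h=g-S$, $\eta=\delta+\delta_*$ and $\ell=\ln|\mathcal W|+\ln2N$.

Suppose that $E$ is a union of $r$ disjoint runs of $m$ consecutive cells, and that $h\ge2\delta$ on all of them or $h\le-2\delta$ on all of them. Step 1 and (2.1) give $4C_0rm\le2\operatorname{pen}(E)$. By concavity, the logarithms of the gaps between the runs sum to at most $r\ln(eN/r)$. Hence $rm\le\ell+r\ln(eN/r)$, and so
$$rm\le2\ell\qquad\text{or}\qquad r\le eNe^{-m/2}. \tag{5.4}$$

Let $M_0$ be the power of two in $[8b^2,16b^2)$. For $m=1,2,4,\dots,N/M_0$, divide $(0,1]$ into runs of $M=M_0m$ cells. By Lemma A.1(ii), on each run $h$ is within $C_2\eta M^b$ of a polynomial of degree less than $b$.

By Markov's inequality for polynomials, this polynomial keeps its sign and at least half of its maximal modulus on a subinterval of relative length $1/(4b^2)$. That subinterval contains $m$ consecutive cells. Thus every run on which $\sup|h|>(3C_2+4)\eta M^b$ contains $m$ consecutive cells where $h\ge2\delta$ throughout or $h\le-2\delta$ throughout.

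Applying (5.4) to each sign, we get
$$\operatorname{mes}\{|h|>(3C_2+4)\eta M^b\}\le C\frac\ell N\mathbf 1_{\{m\le2\ell\}}+Cme^{-m/2}.$$
Also $|h|\le C\le C\eta N^b$. Summation over $m$ yields $\|h\|^2\le C\eta^2(1+\ell^{2b+1}/N)$. Since $N\ge N_0$, the last factor is bounded. This fixes $C_1$ such that
$$\|g-S\|\le C_1(\delta+\delta_*). \tag{5.5}$$

*Step 3. Selection.* By (5.5), the value of (2.2) at $(g_*,N_*,\delta_*)$ is at most $3C_1\delta_*$. The same is then true at the selected triple $(\hat S_*,\hat N,\hat\delta)$.

If $\hat N\ge N_*$, then $\hat\delta\le3\delta_*$ and (5.5) applies. If $\hat N<N_*$, then (2.2) gives $\|\hat S_*-g_*\|\le4C_1\delta_*$. In both cases $\|\hat S_*-S\|\le5C_1\delta_*$. $\square$

**Proof of Theorem 4.2.** Given $\delta$, let $N$ be the least power of two that is at least $\max(N_0,(\Lambda/\delta)^{1/\beta})$. Then $\delta\ge N^{-b}$, and $\omega(S,1/N)\le\delta/\Lambda$ on $\mathcal H^\beta$.

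If $\Gamma(P,\delta,w)\ge cJ(\delta)$ and $nJ(\delta)/N$ exceeds a large constant, then $N\le n$ and each cell has at least $n/(2N)$ design points. So (4.1) holds.

For (i), if $\rho(n/C)=1$, use the zero estimator. Otherwise take $\delta=\rho(n/C)$, and let $\mathcal W$ consist of the single weight from Lemma 5.1.

For (ii), we have $N_0\le C(\ln n)^{4b+2}$, and Lemma A.2 supplies the weight. This settles the case of i.i.d. scales.

For rearranged scales, (5.2) holds conditionally on the permutation. By Maclaurin's inequality, the average over permutations of a product of $k$ of the nonnegative numbers $1-\Gamma(P_j,\delta,w)$ is at most $(1-\Gamma(P,\delta,w))^k$. So (5.3) holds too. The proof of Theorem 4.1 used nothing else about the errors. $\square$

## 6 Likelihood ratio for a random shift

By Khinchine's theorem, a symmetric unimodal law $P$ is a mixture of the uniform laws on $[-r,r]$, with a mixing measure $\nu$ on $[0,\infty)$. Put $s(\delta)=\nu[0,\delta]$. Components with $r\le\delta$ contribute all their mass to $\pi_0(\delta)$, so
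$$s(\delta)\le\pi_0(\delta)-\pi_1(\delta)\le2\sqrt{\pi_0(\delta)J(\delta)}. \tag{6.1}$$

In this section $\pi_k=\pi_k(1)$, $J=J(1)$, and $P$ has no atom. Fix $\delta_0\in[0,1]$. Write the density of $P$ as $p_0+p_1+p_2$, the three terms corresponding to $r>1$, $r\le\delta_0$ and $\delta_0<r\le1$. Set
$$a=s(\delta_0),\qquad V=\frac{20}{a\pi_0}\,p_1*p_1,\qquad W=\frac{40}{\pi_0}\,p_2*p_2,$$
with $V=0$ if $a=0$.

We give the statistician a label with each observation. The label is $i$ if the error comes from $p_i$, $i=1,2$. If the error comes from $p_0$, the label is $1$ or $2$ with equal probabilities.

Let $v\in[-\frac12,\frac12]^n$ be fixed, and let $u\in[-\frac12,\frac12]^n$ be random and independent of the errors. Denote by $\mathbf P_v$ the law of the labelled observations $v_j+u_j+e_j$. Let $U=u-u'$, where $u'$ is an independent copy of $u$. For $B\subset\{1,\dots,n\}$ put
$$Z(B)=\sum_{D:\,D\cap B=\emptyset}\mathbf E\prod_{j\in B}V(U_j)\prod_{j\in D}W(U_j). \tag{6.2}$$

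**Proposition 6.1.** *Let $J\le1/16$. There is a law $\mathbf Q$, depending only on $\pi_0,\pi_1,\dots$ and $n$, such that for $0<\gamma\le1$*
$$\int\Big(\frac{d\mathbf P_v}{d\mathbf Q}\Big)^{1+\gamma}d\mathbf Q\le e^{CnJ}\sum_B(Ca)^{|B|}Z(B)^\gamma .$$

**Proof.** Let $h(y)=h_k=\pi_k/2$ for $k\le|y|<k+1$, and put $q(y)=\frac15\sum_{i=-2}^2h(y+i)$. Under $\mathbf Q$ the observations are i.i.d. with density $q/2$ on each label.

For $|t|\le1$ put $f_t=p_0(\cdot-t)-q$. If $k<|y|<k+1$, both $p_0(y-t)$ and $q(y)$ lie between $h_{k+2}$ and $h_{(k-2)_+}$. Moreover, $q(y)\ge h_{(k-2)_+}/5$. Consequently $\int f_t^2/q\le CJ$, and on $[-2,2]$
$$q\ge\pi_0/10,\qquad |f_t|/q\le\eta:=C\sqrt{J/\pi_0}.$$
By (6.1), $a\le s(1)\le1/2$ and $s(1)\eta\le CJ$. Also $\eta\le C$.

The likelihood ratio of one observation with shift $t$ and label $i$ is
$$L_t(y,i)=1+\frac{f_t(y)}{q(y)}+\frac{2p_i(y-t)}{q(y)}.$$
The functions $p_i(\cdot-t)$, $i=1,2$, are supported in $[-2,2]$. Hence, if the true shift is $t$,
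$$\mathbf E L_{t'}\le1+CJ+\kappa_1+\kappa_2,\qquad \kappa_i=2\int\frac{p_i(y-t)\,p_i(y-t')}{q(y)}\,dy\le\frac{20}{\pi_0}\,(p_i*p_i)(t-t').$$

The part of this expectation due to errors from $p_1$ lies between $a(1-\eta)+\kappa_1$ and $a(1+\eta)+\kappa_1$. So the conditional expectation of $L_{t'}$ is at most

- $(1+\eta)(1+V(t-t'))$, given that the error comes from $p_1$;
- $e^{CJ}(1+W(t-t'))$, given that it does not.

Let $\mathcal A$ be the set of indices whose errors come from $p_1$. It contains each index independently with probability $a$. The ratio $L=d\mathbf P_v/d\mathbf Q$ is the average over $u'$ of $\prod_jL_{v_j+u_j'}$. Expanding the products gives
$$\mathbf E_v(L\mid\mathcal A)\le e^{CnJ}(1+\eta)^{|\mathcal A|}\sum_{B\subset\mathcal A}Z(B).$$

The integral to be bounded equals $\mathbf E_vL^\gamma$. Apply Jensen's inequality conditionally on $\mathcal A$, and then subadditivity of $x^\gamma$. It remains to note that
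$$\mathbf E\,(1+\eta)^{|\mathcal A|}\mathbf 1_{\{B\subset\mathcal A\}}\le\big((1+\eta)a\big)^{|B|}e^{na\eta}.\qquad\square$$

## 7 Parametric spline family

Let $\phi$ be the centred cardinal B-spline of degree $b$. It is nonnegative, its support has length $b+1$, its $b$th derivative is bounded, and
$$\sum_k\phi(t-k)=1,\qquad\sum_kk\,\phi(t-k)=t.$$

Fix an integer $1\le m\le n$. Put $N=n/m$, $t_j=j/m$ and $\mathbb L=(2m)^{-1}\mathbb Z$. Choose $l_*$ with $2^{l_*}\ge4(b+1)m$, and define
$$u(t)=c_1\sum_{l=0}^{l_*}2^{-l\beta}\sum_k\vartheta_{l,k}\,\phi(2^lt-k). \tag{7.1}$$
Here the $\vartheta_{l,k}$ are i.i.d. uniform on $[-\frac12,\frac12]$, and $c_1$ is a small constant fixed in Section 8.

Level $l$ contributes at most $Cc_12^{-l\beta}\min(1,2^lh)^b$ to $\omega(u,h)$. Therefore
$$|u|_*\le Cc_1\le1/2,\qquad\omega(u,h)\le Cc_1h^\beta. \tag{7.2}$$

For a finite set $X\subset\mathbb L$, let $\Delta(X)^2$ be the determinant of the covariance matrix of $(u(t))_{t\in X}$, with $\Delta(\emptyset)=1$. The ratio
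$$d(t|X)=\Delta(X\cup\{t\})/\Delta(X)$$
is the residual standard deviation in the linear regression of $u(t)$ on the values at $X$. It is at most $1$ and decreases as $X$ grows.

**Proposition 7.1.** *The vector $(u(t))_{t\in X}$ has a density bounded by $1/\Delta(X)$. If $t\in\mathbb L$ and $g=t-\max X>0$, then*
$$d(t|X)\ge c\min(g,1)^\beta,$$
*where $g=\infty$ for empty $X$. If, in addition, $\beta>1$, the last gap of $X$ is $g'$, and $g,g'\le1$, then*
$$d(t|X)\ge c\,g\,(g+g')^{\beta-1}.$$

**Proof.** Suppose that a coefficient array of Euclidean norm at most $C$, substituted in (7.1), gives a function $F$ vanishing on $X$. Then $d(t|X)\ge c|F(t)|$.

For the first lower bound, choose the least $l$ with $(b+1)2^{-l}\le\min(g,1)$. Use a single spline of level $l$ whose value at $t$ is at least $1/(b+1)$.

The second bound follows from the first if $g'\le g$. Otherwise choose the least $l$ with $(b+1)2^{-l}\le g'$, and let $t'=\max X$. Give the coefficient $k-2^lt'$ to each spline of level $l$ that does not vanish identically on $[t',t]$. These coefficients are bounded, and so is their number. The resulting function equals $c_12^{l(1-\beta)}(x-t')$ for $x\in[t',t]$, and it vanishes for $x\le t'-g'$. This proves the second bound. In particular, $\Delta(X)>0$ for every $X$.

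By the theorem of Ball, 1989, every section of a unit cube by an affine subspace of codimension $k$ has volume at most $2^{k/2}$. The vector in question is $T\vartheta$ for a matrix $T$ with $k=|X|$ rows, and its covariance is $TT'/12$. Its density is thus at most $2^{k/2}\det(TT')^{-1/2}\le1/\Delta(X)$. $\square$

For a finite set $Y\subset\mathbb L$ with successive gaps $g_0,g_1,\dots$, define
$$F_\alpha(Y)=\Big(\prod_ig_i^{-1}\Big)\exp\Big(-\alpha\sum_{i\ge1}|\ln g_i-\ln g_{i-1}|\Big).$$
The exponential factor prevents the logarithmic divergence of $\sum_g g^{-1}$ when new points are inserted.

**Proposition 7.2.** *For $0<\alpha\le1$ there is $\tau_\alpha>0$, depending only on $\alpha$, such that for $\tau\le\tau_\alpha$ and $|Y|\ge2$*
$$\sum_D(\tau/m)^{|D|}F_\alpha(Y\cup D)\le2^{|Y|}F_{\alpha/2}(Y).$$
*The sum is over all subsets $D$ of $\mathbb L\setminus Y$ in the convex hull of $Y$.*

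**Proof.** Suppose that $D$ cuts the gap $G_i$ of $Y$ into $k_i+1$ pieces. Let $g_i^*$ be a largest piece, so that $G_i/(k_i+1)\le g_i^*\le G_i$.

Let $\mathcal V$ be the total variation of the sequence of logarithms of all the pieces. Passing to the subsequence $(g_i^*)$ gives
$$\mathcal V\ge\sum_i|\ln G_i-\ln G_{i-1}|-2\sum_i\ln(k_i+1).$$
Let $\mathcal V_i$ be the variation within $G_i$ after $g_i^*$ has been replaced by $G_i$. Then also
$$\mathcal V\ge\sum_i\mathcal V_i-2\sum_i\ln(k_i+1).$$
Averaging these two inequalities, we obtain
$$F_\alpha(Y\cup D)\le F_{\alpha/2}(Y)\prod_i\Big[(k_i+1)^{1+2\alpha}\,e^{-\alpha\mathcal V_i/2}\prod_{g}g^{-1}\Big],$$
where the inner product runs over the $k_i$ other pieces of $G_i$.

A cutting of $G_i$ is determined by the position of $g_i^*$ in the list of pieces and by the other pieces. Sum over these pieces from the outside towards $g_i^*$, using
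$$\sup_{0<g'\in\mathbb L}\ \frac1m\sum_{0<g\in\mathbb L}\frac1g\min\Big(\frac g{g'},\frac{g'}g\Big)^{\alpha/2}\le\frac8\alpha .$$
Each gap then contributes at most $\sum_{k\ge0}(k+1)^4(8\tau/\alpha)^k$. This is at most $2$ for small $\tau$. $\square$

Now take $u_j=u(t_j)$ in (6.2), and identify the index $j$ with the point $t_j$. The density bound of Proposition 7.1 holds for $U$ as well. The next statement applies to any nonnegative functions $V$ and $W$.

**Proposition 7.3.** *There is $\tau>0$, depending only on $b$ and $\beta$, with the following properties.*

*(i) If $\beta<1$ and $\int W\le\tau/m$, or if $\beta=1$ and $\int W\le\tau/(m\ln2n)$, then $Z(\emptyset)\le2e^N$.*

*(ii) Let $\beta>1$, $\gamma=1/\beta$ and $z=\int V$. Suppose that $\lambda\ge0$, $\lambda z^\gamma\le\tau$, and*
$$W(t)\le\frac\tau m\sum_{\delta\in\mathbb D}\delta^{-\gamma}\mathbf 1_{\{|t|\le2\delta\}}.$$
*Then $\sum_B(\lambda/m)^{|B|}Z(B)^\gamma\le e^{CN}$.*

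**Proof.** (i) The term of $Z(\emptyset)$ indexed by $D$ is at most $(\int W)^{|D|}/\Delta(D)$. Apply Proposition 7.1 from left to right. The gaps of $D$, counted from $0$, sum to at most $N$. Hence
$$Z(\emptyset)\le e^N\sum_{k\ge0}\Big(C\int W\cdot\sum_{i\ge1}\min(i/m,1)^{-\beta}e^{-i/m}\Big)^k.$$
The inner sum is at most $Cm$ if $\beta<1$, and at most $Cm\ln2m$ if $\beta=1$.

(ii) Fix $B$ and $D$. For $j\in D$, let $d_j$ be the residual standard deviation at $t_j$ given $B$ and the earlier points of $D$. Thus $\prod_jd_j=\Delta(B\cup D)/\Delta(B)$.

Expand the bound for each $W(U_j)$ as a sum over $\delta_j\in\mathbb D$, and discard the indicators with $\delta_j>d_j$. Let $D'$ be the set of remaining indices. By monotonicity of the residuals, $\Delta(B\cup D')\ge\Delta(B)\prod_{j\in D'}d_j$.

The density bound and the inequality $\sum_{\delta\in\mathbb D}\delta^{-\gamma}\min(1,\delta/d)\le Cd^{-\gamma}$ now give
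$$\mathbf E\prod_{j\in B}V(U_j)\prod_{j\in D}W(U_j)\le z^{|B|}\Big(\frac{C\tau}m\Big)^{|D|}\Delta(B)^{\gamma-1}\Delta(B\cup D)^{-\gamma}. \tag{7.3}$$

Let $Y_0=\{i+\frac1{2m}:\ -1\le i\le\lceil N\rceil\}$. This set contains no design point, and its convex hull contains all of them. For a set $X$ of design points, the gaps of $Y_0\cup X$ satisfy $g_i\le g_0=1$. Therefore
$$\sum_i(\ln g_{i-1}-\ln g_i)_+\ge\frac12\sum_i|\ln g_i-\ln g_{i-1}|.$$
By Proposition 7.1,
$$\Delta(X)\ge\Delta(Y_0\cup X)\ge c^{|X|+N}\prod_{i\ge1}g_i^\beta\exp\big((\beta-1)(\ln g_{i-1}-\ln g_i)_+\big).$$
With $\alpha=(1-\gamma)/2$, these two inequalities give
$$\Delta(X)^{-\gamma}\le C^{|X|+N}F_\alpha(Y_0\cup X).$$

Use this bound in (7.3) for $X=B$ and for $X=B\cup D$, noting that $\Delta(B)^{\gamma-1}=(\Delta(B)^{-\gamma})^{\beta-1}$. Sum over $D$ by Proposition 7.2. Since $F_\alpha\le F_{\alpha/2}$, we get
$$Z(B)\le C^N(Cz)^{|B|}F_{\alpha/2}(Y_0\cup B)^\beta.$$
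The power $\gamma$ cancels the exponent $\beta$. A second application of Proposition 7.2 therefore gives
$$\sum_B\Big(\frac\lambda m\Big)^{|B|}Z(B)^\gamma\le C^N\sum_B\Big(\frac{C\tau}m\Big)^{|B|}F_{\alpha/2}(Y_0\cup B)\le C^N2^{|Y_0|}F_{\alpha/4}(Y_0).$$
Finally, $F_{\alpha/4}(Y_0)=1$ and $|Y_0|\le N+3$. $\square$

## 8 Lower bound

We now prove Theorem 4.3. Let $c_0$ be a small constant and put $\varepsilon=\rho(n/c_0)/2$. When $\beta=1$, replace $c_0$ by $c_0/\ln2n$ throughout. We must show that the minimax risk is at least $c\varepsilon^2$.

Fix a nonzero smooth function $\chi$ with support in $(0,1)$ that is the $b$th difference, with step $1/(b+1)$, of a smooth compactly supported function.

If $n\varepsilon^{1/\beta}<1$, consider the functions $\pm cn^{-\beta}\sum_i\chi(nx-i)$. They belong to $\mathcal H^\beta$ and vanish on the design, so the risk is at least $cn^{-2\beta}\ge c\varepsilon^2$.

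Otherwise let $m=\lfloor n\varepsilon^{1/\beta}\rfloor$ and $N=n/m$, so that $\varepsilon^{-1/\beta}\le N\le2\varepsilon^{-1/\beta}$. Write $S(x)=\varepsilon f(Nx)$ and divide the observations by $\varepsilon$. Then $S\in\mathcal H^\beta$ as soon as $|f|_*\le1$ and $\omega(f,h)\le(h/2)^\beta$.

From now on $J$, $\pi_k$ and $s$ refer to the rescaled errors. The definition of $\varepsilon$ gives
$$mJ(\delta)\le c_0\,\delta^{-1/\beta},\qquad\delta\in\mathbb D. \tag{8.1}$$

*Step 1. The prior.* Let $K$ be a large integer and $M=\lfloor KN\rfloor$. Take $f=v+u$, with $u$ from (7.1) and
$$v(t)=c_2K^{-\beta}\sum_{i=0}^{M-1}\zeta_i\chi_i(t),\qquad\chi_i(t)=\chi(Kt-i).$$
The $\zeta_i$ are independent random signs, independent of $u$.

Choose $c_2$, independently of $K$, so that $|v|_*\le1/2$ and $\omega(v,h)\le(h/2)^\beta/2$. By the choice of $\chi$ and (7.2),
$$\Big|\int u\chi_i\Big|\le CK^{-1}\omega(u,1/K)\le Cc_1K^{-\beta-1}.$$
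We can therefore fix $c_1$, again independently of $K$, so that $S\in\mathcal H^\beta$ always and $|\int u\chi_i|\le\frac12|\int v\chi_i|$.

Given an estimator $\hat f$, let $\hat\zeta_i$ be the sign of $\int\hat f\chi_i$. Let $\mathcal E$ be the event that at most $M/4$ of these signs are wrong. By Bessel's inequality, outside $\mathcal E$
$$\|\hat S-S\|^2=\frac{\varepsilon^2}N\int_0^N(\hat f-f)^2\ge cK^{-2\beta}\varepsilon^2. \tag{8.2}$$

*Step 2. The likelihood ratio.* Put $\gamma=\min(1,1/\beta)$. We claim that, for every value of $v$,
$$\int(d\mathbf P_v/d\mathbf Q)^{1+\gamma}\,d\mathbf Q\le e^{CN}, \tag{8.3}$$
with $C$ independent of $K$.

If $P$ has an atom, replace it by the uniform law on $[-r,r]$ and let $r\to0$. For small $r$ this changes neither $\mathbf Q$ nor any of the bounds on $V$ and $W$ below. The left side of (8.3) is lower semicontinuous under weak convergence. So we may apply Proposition 6.1, in which $nJ(1)\le N$.

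Let first $\beta\le1$, and take $\delta_0=0$. Only $B=\emptyset$ contributes. By (6.1) and (8.1),
$$\int W=40s(1)^2/\pi_0(1)\le160c_0/m.$$
Proposition 7.3(i) gives (8.3).

Now let $\beta>1$. We need to bound $s(\delta)$ at all resolutions. Put $\theta(\delta)=\pi_0(\delta)/\delta$. Since $\theta(\delta)-\theta(2\delta)=(\pi_0(\delta)-\pi_1(\delta))/(2\delta)$, inequality (6.1) yields
$$\sqrt{\theta(\delta)}-\sqrt{\theta(2\delta)}\le\sqrt{J(\delta)/\delta}.$$
Sum this over $\delta,2\delta,\dots,1/2$ and use (8.1). With $\mu=m\pi_0(1)$, we obtain $m\pi_0(\delta)\le2\mu\delta+C\delta^{-\gamma}$. Applying (6.1) again,
$$(ms(\delta))^2\le Cc_0\,\delta^{-\gamma}(\mu\delta+\delta^{-\gamma}),\qquad\delta\in\mathbb D. \tag{8.4}$$

If $\mu\ge1$, let $\delta_0$ be the smallest $\delta\in\mathbb D$ with $\mu\delta^{1+\gamma}\ge1$. If $\mu<1$, let $\delta_0=1$. In both cases $\mu\delta_0^{1+\gamma}\le4$, so (8.4) gives $ma\le C\sqrt{c_0}\,\delta_0^{-\gamma}$.

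Next, $z=\int V=20ma/\mu\le C\delta_0$. For $\mu\ge1$ this follows from the last bound, and for $\mu<1$ from $a\le\pi_0(1)$. Hence
$$ma\,z^\gamma\le C\sqrt{c_0}.$$

The convolution of two centred uniform densities whose larger half-width lies in $(\delta/2,\delta]$ is at most $\delta^{-1}\mathbf 1_{\{|t|\le2\delta\}}$. For $\delta\in\mathbb D$ with $\delta>\delta_0$, (8.4) gives $(ms(\delta))^2\le Cc_0\mu\delta^{1-\gamma}$. Therefore
$$W(t)\le\frac{40}{m\mu}\sum_{\delta\in\mathbb D,\ \delta>\delta_0}\frac{(ms(\delta))^2}\delta\,\mathbf 1_{\{|t|\le2\delta\}}\le\frac{Cc_0}m\sum_{\delta\in\mathbb D}\delta^{-\gamma}\mathbf 1_{\{|t|\le2\delta\}}.$$
For small $c_0$, Proposition 7.3(ii) applies with $\lambda=Cma$. This proves (8.3).

*Step 3. Conclusion.* If the data were drawn from $\mathbf Q$, independently of $\zeta$, the event $\mathcal E$ would have probability at most $e^{-M/8}$ by Hoeffding's inequality. Hölder's inequality and (8.3) give
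$$\mathbf P(\mathcal E)\le\exp\Big(\frac{CN-\gamma M/8}{1+\gamma}\Big)\le e^{-N}$$
once $K$ is a sufficiently large constant. Together with (8.2), this proves the theorem under H₂.

For rearranged scales, only the law of the error vector changes. By Lemma A.3 and the Cauchy–Schwarz inequality, $\mathcal E$ now has probability at most
$$\exp\big(C(1+R)\ln^2n-N/2\big).$$
Condition (4.2) implies $N\ge(\ln n)^{4b+2}$. So this probability is at most $1/2$ for $n\ge n_0(R,b)$, and (8.2) applies again. $\square$

## 9 Appendix

### A.1 Properties of the family $\mathcal G(N,\delta)$

**Lemma A.1.** *There are constants $\Lambda$ and $C$, depending only on $b$, such that the following holds for admissible $(N,\delta)$.*

*(i) If $|S|_*\le1$ and $\omega(S,1/N)\le\delta/\Lambda$, then some $g\in\mathcal G(N,\delta)$ is within $\delta$ of $S$ on $(0,1]$.*

*(ii) Every $g\in\mathcal G(N,\delta)$ is bounded by $C$. On a run of $M$ cells, $g$ is within $C\delta M^b$ of a polynomial of degree less than $b$, and $S$ is within $CM^b\omega(S,1/N)$ of such a polynomial.*

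*(iii) The number of restrictions of $\mathcal G(N,\delta)$ to the cells $k_1<\dots<k_r$ is at most $(2N)^C\prod_{i\ge2}(2(k_i-k_{i-1}))^C$.*

**Proof.** Whitney's theorem (see DeVore, Lorentz, 1993) says that on an interval of length $h$ a continuous function $S$ is within $C\omega(S,h)$ of a polynomial of degree less than $b$. Also $\omega(S,Mh)\le M^b\omega(S,h)$. This gives the claim about $S$ in (ii).

For (i), let $z_i$ be an integer nearest to $\Lambda S(i/N)/\delta$. Its $b$th differences are at most $1+2^{b-1}\le2^b$. Interpolation at $b$ equidistant nodes is a bounded operator that reproduces polynomials of degree less than $b$. Hence $|g-S|\le C\delta/\Lambda$, with $C$ independent of $\Lambda$. Choose $\Lambda\ge C$.

Given $b$ consecutive terms of a sequence $z$, the term $M$ steps further differs from their polynomial extrapolation by at most $2^b(M+b)^b$. This proves the claim about $g$ in (ii).

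It also shows that, given the $b$ terms defining $g$ on one cell, those defining $g$ on a cell $M$ steps further have at most $(2M)^C$ possible values. For the first cell there are at most $(5\Lambda N^b)^b$ possibilities. This proves (iii). $\square$

### A.2 Proof of Proposition 4.4 and choice of the weight

Put $r_i=2^i\delta$ and
$$G_i=\mathbf P(\sigma_1\le r_i),\qquad a_0=G_0,\qquad a_i=G_i-G_{i-1},\qquad b_i=r_i\,\mathbf E\big(\sigma_1^{-1};\,\sigma_1>r_i\big).$$
The denominators in (4.3) are $\Pi_i=G_i+b_i$, and they increase with $i$. Let $\Sigma$ be the sum in (4.3), and let $\Sigma'=\sum_i4^{-i}a_i^2/\Pi_i$. We have
$$\frac{2^{-i}G_i}{\sqrt{\Pi_i}}\le\sum_{l\le i}2^{l-i}\,\frac{2^{-l}a_l}{\sqrt{\Pi_l}},$$
so $\Sigma\le4\Sigma'$ by Young's convolution inequality.

For each block of Section 2, let $A^\pm$ be the sums of $A_k^\pm$ over the block. Put
$$J^\flat=\sum_{\text{blocks}}\frac{(A^+-A^-)^2}{A^+}.$$
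By the Cauchy–Schwarz inequality, $J^\flat\le\sum_k(A_k^+-A_k^-)^2/A_k^+\le CJ$.

For the block starting at $2^i$, $i\ge2$, the scales in $(r_i/2,r_i]$ alone give
$$A^+-A^-\ge(\pi_{2^i}-\pi_{2^{i+1}})/2\ge c\,2^{-i}a_i,$$
while $A^+\le\mathbf P(|e_1|<2r_i)\le C\Pi_i$. For the block $\{3\}$, similarly, $A^+-A^-\ge\pi_0-\pi_3\ge c(a_0+a_1)$ and $A^+\le C\Pi_0$. Thus $J^\flat\ge c\Sigma'$.

It remains to show that $J\le C\Sigma$. Let $\pi_{i,k}$ be the part of $\pi_k$ due to the scales counted in $a_i$. Put $D_{i,k}=\pi_{i,k}-\pi_{i,k+1}$ and $x=(k+1)2^{-i}$. The form of the Gaussian density and of its derivative gives
$$D_{i,k}\le Ca_i4^{-i}\,x\,e^{-(x-1)_+^2/2},\qquad\pi_k\ge c\,2^{-i}b_i\,e^{-x^2/2}.$$

Define $u_{i,k}=\pi_{i,k}+2^{-i}b_i\min(x,1/x)e^{-x^2/2}$. Then $\sum_iu_{i,k}\le C\pi_k$, and by the Cauchy–Schwarz inequality
$$J\le\sum_k\frac{(\sum_iD_{i,k})^2}{\pi_k}\le C\sum_i\sum_k\frac{D_{i,k}^2}{u_{i,k}}.$$

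Keeping only the second term of $u_{i,k}$ bounds the inner sum by $C4^{-i}a_i^2/b_i$. Keeping only the first bounds it by $C4^{-i}a_i$. Indeed, $J$ is convex in the law, and $J(\delta)\le\min(1,\delta^2/\sigma^2)$ for $\mathcal N(0,\sigma^2)$.

Finally, $\min(a_i,a_i^2/b_i)\le2G_i^2/\Pi_i$. Hence $J\asymp J^\flat\asymp\Sigma$. $\square$

**Lemma A.2.** *Under H₃, $\max_{w\in\mathcal W_n}\Gamma(P,\delta,w)\ge cJ(\delta)-C/n$.*

**Proof.** On a block put $\varrho=(A^+-A^-)/A^+$. Any constant weight in $[\varrho/12,\varrho/6]$ contributes at least $\varrho^2A^+/24$ to $\Gamma$. Such a value is available in $\mathcal W_n$ unless $\varrho<6\cdot2^{-q}$ or the block starts at or beyond $2^{q+1}$. On these exceptional blocks take the weight zero.

The exceptional blocks of the first kind contribute at most $C/n^2$ to $J^\flat$, because $\sum_kA_k^+\le1$. Those of the second kind contribute at most $\pi_{2^{q+1}-1}\le1/n$. Since $J^\flat\ge cJ$, the lemma follows. $\square$

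### A.3 Rearranged scales

**Lemma A.3.** *Assume H₃ and $n\ge2$, with the scales a random rearrangement of numbers in $\{0\}\cup[n^{-R},n^R]$. Let $\mathbf P_0$ be the law of the error vector. Then*
$$1+\chi^2(\mathbf P_0\,\|\,P^{\otimes n})\le\exp\big(C(1+R)\ln^2n\big).$$

**Proof.** We adapt the argument of Han, Niles-Weed, 2024. Let $p_1,\dots,p_n$ be the densities of the $n$ Gaussian laws with respect to Lebesgue measure plus a unit mass at zero.

The matrix $M_{ik}=\int p_ip_k/\sum_lp_l$ is doubly stochastic and positive semidefinite, so its eigenvalues $\lambda_k$ lie in $[0,1]$. Moreover,
$$\operatorname{tr}M\le\int\max_ip_i\le C(1+R)\ln n .$$
Direct calculation gives $1+\chi^2=(n^n/n!)\operatorname{per}M$.

Let $z$ be a circular complex Gaussian vector with covariance $M$. By Wick's formula and the inequality between the arithmetic and geometric means,
$$\operatorname{per}M=\mathbf E\prod_i|z_i|^2\le\mathbf E\Big(\frac1n\sum_i|z_i|^2\Big)^n=\frac{n!}{n^n}\,h_n(\lambda),$$
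where $h_n$ is the complete homogeneous symmetric polynomial of degree $n$.

With $t=1-1/n$ we have $1-t\lambda_k\ge n^{-\lambda_k}$. Hence
$$h_n(\lambda)\le t^{-n}\prod_k(1-t\lambda_k)^{-1}\le4n^{\operatorname{tr}M}.\qquad\square$$
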